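# Fock-space multifractality at all finite times in a disordered quantum spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered spin chain prepared in a classical configuration spreads its probability over the Fock-space graph. Creed, Logan and Roy argued that the state is multifractal at short times, and studied later times numerically. Here we prove, for their interacting Ising chain, that the state is multifractal in the thermodynamic limit at every positive time and every nonzero disorder strength. The exponents exist and are self-averaging, and the inverse participation ratio (IPR) is asymptotically log-normal. Individual rows of the graph are also multifractal, even at arbitrarily short times. The ratio of the row-resolved IPR to its mean tends to zero, so a size-independent Lévy law for this ratio cannot persist. Finally, for the couplings of that study, energy conservation is shown to delay delocalisation on a chain of length $L$ until times at least of order $L$. At strong disorder the bound becomes $L^{1/\alpha}$, with $\alpha\to0$ as the disorder grows. Neither localisation nor thermalisation is assumed.

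## I. INTRODUCTION

A many-body wavefunction can be viewed as that of a single particle on the graph of classical configurations [1]. In disordered chains, numerical work finds eigenstates that are extended on this graph at weak disorder and multifractal in the many-body localised (MBL) regime [2,3].

Creed, Logan and Roy [4] took up the corresponding dynamical problem. From the leading short-time amplitudes and a normalisation ansatz, they deduced that the state is multifractal for $\Gamma t\ll1$, but uniform on each row of fixed Hamming distance from the initial site. Exact diagonalisation of short chains then indicated that rows become inhomogeneous at intermediate times, with Lévy-distributed IPRs, and that homogeneity returns at long times in the ergodic regime.

The approach to a delocalised state has since received much attention. Random circuits delocalise in a time of order $\ln L$ [5], whereas numerics for Hamiltonian chains suggest a time roughly linear in $L$ [6]. With a conserved charge, hydrodynamic arguments and simulations give algebraic relaxation of the participation entropy [7]. Lack of self-averaging of the time-dependent IPR has also been studied numerically [8]. To our knowledge, none of this work proves that dynamical multifractal exponents exist for an interacting disordered Hamiltonian, or that they are nontrivial. Both statements are proved here, at arbitrary times.

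Several ingredients have precedents. Cutting a chain with a quasi-local operator goes back to Araki, and underlies work on large deviations and on real-time simulation [9]. Bounding a variance from below by local conditional expectations is the method of Wehr and Aizenman [10]. Our use of energy conservation is in the spirit of Mazur's bound and of Huang's entanglement bounds [11]. The main new step is an analytic continuation in the random couplings, which turns strict inequalities for one free spin into strict inequalities for the infinite interacting chain.

### Overview

Section II specifies the model. Section III introduces generating functions for the probabilities, and shows that their logarithms are almost additive in real space and have strictly convex limits.

Multifractality on the full graph follows in Sec. IV (Theorem 1). Section V treats longitudinal transport and finds the exponential weight of a single row (Theorem 2). Section VI treats lateral transport (Theorem 3). These three theorems take $L\to\infty$ at any fixed $t$.

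Section VII gives bounds valid for all $L$ and $t$ simultaneously (Theorem 4), and Sec. VIII summarises. Four technical arguments are placed in appendices.

## II. MODEL AND FOCK-SPACE GRAPH

The Hamiltonian of Ref. [4] is

$$
\mathcal H=\sum_{\ell=1}^L e_\ell,\qquad e_\ell=h_\ell\hat\sigma^z_\ell+J_\ell\hat\sigma^z_\ell\hat\sigma^z_{\ell+1}+\Gamma\hat\sigma^x_\ell , \tag{1}
$$

with $J_L=0$. The other couplings are independent and uniform, with $h_\ell\in[-W,W]$ and $J_\ell\in[J-\delta J,J+\delta J]$. Throughout, $W,\delta J,\Gamma$ and $t$ are arbitrary positive numbers, and $J_{\max}=|J|+\delta J$.

Fock-space sites $I,K$ are $\sigma^z$-product states, and $r_{IK}$ is their Hamming distance. Row $r$ consists of the $N_r=\binom Lr$ sites at distance $r$ from the initial site $I$. With $\Psi=e^{-i\mathcal Ht}|I\rangle$ and $P_{IK}=|\Psi_K|^2$, define

$$
\mathcal L_q=\sum_KP_{IK}^q,\qquad Q_q(r)=\sum_{K:\,r_{IK}=r}P_{IK}^q,\qquad R(r)=\frac{N_r\,Q_2(r)}{Q_1(r)^2}. \tag{2}
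$$

Thus $\mathcal L_q$ is the generalised IPR and $Q_1(r)$ is the probability on row $r$. The quantity $R(r)\ge1$ is the measure of lateral inhomogeneity used in Ref. [4]. The participation entropies are $S_q=\ln\mathcal L_q/(1-q)$, with $S_1$ the Shannon entropy.

A *sample* consists of the couplings and a uniformly random $I$, and $\mathbb E$ is the average over samples. Positive constants $c,C$ never depend on $L$ or on the sample. They may depend on $t$, except in bounds where $t$ is displayed.

An isolated spin in a field $h$ flips with probability

$$
p(h)=\frac{\Gamma^2}{h^2+\Gamma^2}\sin^2\!\big(t\sqrt{h^2+\Gamma^2}\big). \tag{3}
$$

For every $t>0$ this is a nonconstant entire function of $h$.

We use the Lieb–Robinson bound in the following form [12]. Let $O$ act on at most two adjacent sites, and let $O(s)=e^{i\mathcal Hs}Oe^{-i\mathcal Hs}$. Let $O^{(k)}(s)$ be its evolution in the chain restricted to sites within distance $k$ of $O$. For every $\mu>0$ there are $C,v$ such that

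$$
\|O(s)-O^{(k)}(s)\|\le C\|O\|\,e^{v|s|-\mu k}, \tag{4}
$$

uniformly over real couplings with $|h_\ell|\le W$ and $|J_\ell|\le J_{\max}$. The McDiarmid, Efron–Stein and entropy inequalities used below can be found in Ref. [13].

## III. GENERATING FUNCTIONS FOR PROBABILITY TRANSPORT

All the quantities in Eq. (2) are encoded in

$$
Z_q(\lambda)=\sum_KP_{IK}^q\,e^{\lambda r_{IK}},\qquad Z_0(\lambda)=(1+e^\lambda)^L. \tag{5}
$$

For $q\ge1$ we have $Z_q(\lambda)=\|\Psi\|_*^{2q}$, where $\|\cdot\|_*$ is the $\ell^{2q}$ norm with weights $e^{\lambda r_{IK}}$. The same symbol denotes the induced operator norm.

### A. Cutting a bond

**Lemma 1.** Let $q\ge1$ and $|\lambda|\le\Lambda$. Take any real couplings with $|h_\ell|\le W$ and $|J_\ell|\le J_{\max}$.

(a) Shift any number of couplings by complex amounts $z_j$, and write $|z|_1=\sum_j|z_j|$. The resulting evolved vector obeys

$$
\|\Psi(z)-\Psi\|_*\le\big(e^{\Theta|z|_1}-1\big)\|\Psi\|_*, \tag{6}
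$$

where $\Theta=\Theta(t,\Lambda)$ is independent of $L$ and of the couplings.

(b) Setting one $J_\ell$ to zero changes $\ln Z_q(\lambda)$ by at most $C_\Lambda q(1+t)$.

*Proof.* An operator $O$ on $n$ sites is a sum of $2^n$ terms. Each is a spin-flip pattern times a diagonal matrix with entries bounded by $\|O\|$. Hence $\|O\|_*\le(2e^\Lambda)^n\|O\|$.

Choose $e^\mu=2(2e^\Lambda)^2$ in Eq. (4), and write

$$
O(s)=O^{(0)}(s)+\sum_{k\ge0}\big[O^{(k+1)}(s)-O^{(k)}(s)\big].
$$

The $k$th difference acts on at most $2k+4$ sites, so its $*$-norm is at most $C2^{-k}e^{v|s|}\|O\|$. Therefore $\|O(s)\|_*\le Ce^{v|s|}\|O\|$.

The shifted Hamiltonian is $\mathcal H'=\mathcal H+\sum_jz_jO_j$, with Pauli products $O_j$. We have $\Psi(z)=V\Psi$, where $V=e^{-i\mathcal H't}e^{i\mathcal Ht}$ solves

$$
\dot V=-iV\sum_jz_jO_j(-t).
$$

Bounding the Dyson series in the $*$-norm gives (a).

For one real shift $z$, let $V^{(k)}$ solve the same equation with $O^{(k)}$ in place of $O$. It is a unitary on at most $2k+2$ sites, and $\|V-V^{(k)}\|\le C|z|te^{vt-\mu k}$. The same telescoping gives $\|V\|_*\le C(1+|z|te^{vt})$. Exchanging $\mathcal H$ and $\mathcal H'$ bounds $V^{-1}$ in the same way, which proves (b). ∎

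For integer $q\geq1$, $Z_q$ continues to an entire function of the couplings, namely $\sum_Ke^{\lambda r_{IK}}[\Psi_K(z)\overline{\Psi_K(\bar z)}]^q$. Equation (6) and Hölder's inequality give

$$
\big|Z_q(\lambda;z)/Z_q(\lambda;0)-1\big|\le e^{2q\Theta|z|_1}-1. \tag{7}
$$

### B. From one spin to the infinite chain

Consider any finite real combination

$$
X_L=\sum_ic_i\ln Z_{q_i}(\lambda_i),\qquad q_i\in\{0\}\cup[1,\infty).
$$

For a single spin it equals $\chi(p(h))$, where

$$
\chi(p)=\sum_ic_i\ln\big[(1-p)^{q_i}+p^{q_i}e^{\lambda_i}\big]
$$

is bounded on $[0,1]$. Since $Z_q$ factorises across a cut bond, Lemma 1(b) gives

$$
|X_L-X_{[1,\ell]}-X_{[\ell+1,L]}|\le A,\qquad A=C(1+t). \tag{8}
$$

An interval as a subscript refers to the isolated chain on that interval.

**Proposition 1.**

(a) There is a number $x$ with $|\mathbb EX_L-xL|\le A$ for all $L$. Moreover $\Pr(|X_L-\mathbb EX_L|>\epsilon L)\le2e^{-c\epsilon^2L}$.

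(b) $(X_L-xL)/\sqrt L$ converges in distribution to a centred Gaussian, of variance $\Sigma^2=\lim\operatorname{Var}(X_L)/L$.

(c) If all $q_i$ are integers and $\chi$ is nonconstant, then $\Sigma>0$.

(d) If, in addition, $X_L\ge0$ for every sample and every $L$, then $x>0$.

Part (c) needs one more lemma. For $\eta>0$, let $\mathcal T$ be the convex set of $w\in\mathbb C^3$ with $|\operatorname{Im}w|_1<\eta$ and

$$
\operatorname{Re}w\in(-J_{\max},J_{\max})\times(-W,W)\times(-J_{\max},J_{\max}).
$$

**Lemma 2.** Fix $\eta$, a constant $C$, and a nonconstant function $f$ on $(-W,W)$. There is $c>0$ such that every holomorphic $g$ on $\mathcal T$ with $|g|\le C$ and $g(0,h,0)=f(h)$ satisfies $\operatorname{Var}g(J_{\ell-1},h_\ell,J_\ell)\ge c$.

*Proof.* Otherwise there is a sequence of such functions whose variances tend to zero. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic $g$. By bounded convergence $g$ has zero variance, so it is constant on an open subset of $\mathbb R^3$. It is then constant on $\mathcal T$, contradicting $g(0,h,0)=f(h)$. ∎

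*Proof of Proposition 1.* (a) By Eq. (8), $\mathbb EX_L+A$ is subadditive and $\mathbb EX_L-A$ is superadditive. Fekete's lemma gives the first claim. Cutting both bonds of site $\ell$ shows that resampling $h_\ell$, $J_\ell$ and the initial spin at $\ell$ changes $X_L$ by at most $4A+2\sup|\chi|$. McDiarmid's inequality gives the second claim.

(b) Divide the chain into blocks of length $n$, the last possibly shorter. Let $X'$ be the sum of $X$ over the isolated blocks. Resampling one block and its outgoing bond changes $X_L-X'$ by at most $4A$. The Efron–Stein inequality then gives

$$
\operatorname{Var}(X_L-X')\le8A^2\lceil L/n\rceil .
$$

All limit points of $\sqrt{\operatorname{Var}(X_L)/L}$ therefore lie within $3A/\sqrt n$ of $\sqrt{\operatorname{Var}(X_n)/n}$, so $\Sigma$ exists. The ordinary central limit theorem applies to $X'$. Letting $n\to\infty$ after $L\to\infty$ proves (b).

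(c) For $1<\ell<L$, set $(J_{\ell-1},h_\ell,J_\ell)=w$ and average over all other variables:

$$
g_\ell(w)=\mathbb E\big[X_L(w)-X_{[1,\ell-1]}-X_{[\ell+1,L]}\big].
$$

Apply Eq. (7) about the real point $\operatorname{Re}w$. For a small $\eta$ independent of $\ell$ and $L$, each ratio $Z_{q_i}(w)/Z_{q_i}(\operatorname{Re}w)$ lies within $1/2$ of unity on $\mathcal T$. The principal logarithms are thus holomorphic there, and Eq. (8) bounds $g_\ell$ uniformly.

Also $g_\ell(0,h,0)=\chi(p(h))$. This is nonconstant, because $\chi$ and $p$ are both nonconstant and real analytic. Lemma 2 gives $\operatorname{Var}g_\ell\ge c$.

The triples of couplings with even $\ell$ are independent of one another. Bessel's inequality therefore gives $\operatorname{Var}X_L\ge\sum_{\ell\ \rm even}\operatorname{Var}g_\ell\ge c(L/2-1)$.

(d) Clearly $x\ge0$. If $x=0$, then (b) and (c) give $\Pr(X_L<0)\to\frac12$, a contradiction. ∎

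The point $J_{\ell-1}=J_\ell=0$ need not lie in the support of the disorder. It is reached by analytic continuation, so the chain need not contain weak links.

### C. Strict convexity

Let $\phi_q(\lambda)=\lim L^{-1}\mathbb E\ln Z_q(\lambda)$.

**Corollary 1.** Let $q,q'$ be nonnegative integers with $q+q'$ even and positive. If $(q,\lambda)\ne(q',\lambda')$, then

$$
\phi_q(\lambda)+\phi_{q'}(\lambda')>2\phi_{(q+q')/2}\Big(\frac{\lambda+\lambda'}2\Big). \tag{9}
$$

In addition, for every $\lambda$,

$$
\phi_2(2\lambda)<2\phi_1(\lambda). \tag{10}
$$

*Proof.* The non-strict inequalities hold for $\ln Z$ in every sample. The first is Cauchy–Schwarz, and the second is $\sum y^2\le(\sum y)^2$ for $y\ge0$. By Proposition 1(d), it suffices to check that each single-spin difference $\chi$ is nonconstant.

For Eq. (9) and $0<p<1$, $\chi(p)$ vanishes exactly when $[p/(1-p)]^{q-q'}=e^{\lambda'-\lambda}$. If $q\ne q'$, this happens at precisely one $p$. If $q=q'$, it never happens, whereas $\chi(0)=0$. For Eq. (10), $\chi(0)=0$ and $\chi>0$ on $(0,1)$. ∎

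## IV. MULTIFRACTALITY AT ALL TIMES

Write $\mathcal L_q\sim2^{-L\tau_q}$ and $D_q=\tau_q/(q-1)$. As in Ref. [4], the state is called multifractal if $0<\tau_q<q-1$ for $q>1$ and $\tau_q$ is nonlinear in $q$.

**Theorem 1.** For every $t>0$ and $W>0$ the following hold.

(a) For every real $q>1$, $-L^{-1}\log_2\mathcal L_q$ converges almost surely to a nonrandom $\tau_q(t)$, and

$$
\big|\mathbb E\log_2\mathcal L_q+L\tau_q(t)\big|\le Cq(1+t)\quad\text{for all }L. \tag{11}
$$

(b) $0<\tau_q(t)<q-1$ for every real $q>1$, and $D_2>D_3>D_4>\cdots$.

(c) For integer $q\ge2$, $(\log_2\mathcal L_q+L\tau_q)/\sqrt L$ tends to a Gaussian of nonzero variance. The exponent $\bar\tau_q$ of the mean IPR $\mathbb E\mathcal L_q$ exists, and $0<\bar\tau_q<\tau_q$.

*Proof.* (a) Apply Proposition 1(a) and the Borel–Cantelli lemma, with $\tau_q=-\phi_q(0)/\ln2$.

(b) By Eq. (9), the increments $\tau_{q+1}-\tau_q$ decrease strictly along the integers. Since $\tau_1=0$, so does $D_q$. Equation (10) gives $\tau_2>0$. As $\tau_q$ is concave and nondecreasing in $q$, it is positive for all $q>1$.

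For the upper bound, let $m_\ell=\langle\Psi|\hat\sigma^z_\ell|\Psi\rangle$. Monotonicity of $S_q$, subadditivity of $S_1$ and Pinsker's inequality give

$$
S_q\le S_1\le L\ln2-\tfrac12\sum_\ell m_\ell^2 .
$$

Consider the conditional mean of $\langle I|\hat\sigma_\ell^z|I\rangle\,m_\ell$ given $(J_{\ell-1},h_\ell,J_\ell)$. It continues to a holomorphic function on $\mathcal T$, bounded uniformly by Eq. (6). At $(0,h,0)$ it equals $1-2p(h)$. Lemma 2 gives $\mathbb Em_\ell^2\ge c$ for $1<\ell<L$, and so $D_q<1$.

(c) The Gaussian limit is Proposition 1(b,c). By Eq. (8) and independence, $\ln\mathbb E\mathcal L_q$ is also additive up to an error $A$. Hence $\bar\tau_q$ exists and $\mathbb E[2^{L\bar\tau_q}\mathcal L_q]\le e^A$.

If $\bar\tau_q\ge\tau_q$, this bound contradicts the Gaussian fluctuations of order $\sqrt L$. Finally $\bar\tau_q>0$, because $\mathcal L_q\le1$ always and $\mathcal L_q\le2^{-L\tau_q/2}$ outside an event of exponentially small probability. ∎

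By Eq. (11), the limiting exponents describe the mean participation entropy density of a finite chain up to an error of order $(1+t)/L$.

## V. LONGITUDINAL PROBABILITY TRANSPORT

We now pass from generating functions to one prescribed row. By Eq. (9), $\phi_q$ is strictly convex in $\lambda$ for each integer $q\ge1$. The limits

$$
\rho_\pm(t)=\lim_{\lambda\to\pm\infty}\phi_1(\lambda)/\lambda
$$

therefore satisfy $0\le\rho_-<\rho_+\le1$. Every $\phi_q$ with $q\ge1$ has these same asymptotic slopes, since

$$
2^{-(q-1)L}Z_1(\lambda)^q\le Z_q(q\lambda)\le Z_1(\lambda)^q .
$$

Call $\rho$ *accessible* at time $t$ if $\rho_-<\rho<\rho_+$. For accessible $\rho$ and integer $q\ge0$, the minimum

$$
s_q(\rho)=\min_\lambda\,[\phi_q(\lambda)-\lambda\rho] \tag{12}
$$

is attained at a unique point $\lambda_q$. In particular, $s_0$ is the binary entropy, and $N_r=e^{Ls_0+o(L)}$ when $r/L\to\rho$.

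**Theorem 2.**

(a) If $\rho$ is accessible and $r/L\to\rho$, then $L^{-1}\ln Q_q(r)\to s_q(\rho)$ in probability, for each integer $q\ge1$.

(b) At every $t>0$, rows with $r/L$ in a fixed compact subinterval of $(\rho_-,\rho_+)$ almost surely carry all but an exponentially small part of the probability.

(c) Each $\rho\in(0,1)$ is accessible at all but finitely many times in any interval $(0,T]$. In particular, it is accessible at all sufficiently small $t>0$.

*Proof.* Put $F_q(\lambda)=\ln Z_q(\lambda)-\lambda r$. The bound $Q_q(r)\le e^{F_q(\lambda_q)}$ and Proposition 1(a) give the upper half of (a). The lower half requires excluding destructive interference on the chosen row, and is proved in Appendix A.

For (b), strict convexity and $\phi_1(0)=0$ give $\rho_-<-\phi_1(-1)<\phi_1(1)<\rho_+$. Chernoff's bound at $\lambda=\pm1$ then confines $r/L$ to any neighbourhood of $[-\phi_1(-1),\phi_1(1)]$.

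Part (c) is proved in Appendix B. ∎

For $q=1$, part (a) says that the probability on a single row is $e^{Ls_1(\rho)+o(L)}$, with a nonrandom concave function $s_1$.

## VI. LATERAL PROBABILITY TRANSPORT

**Theorem 3.** Let $\rho$ be accessible and let $r/L\to\rho$.

(a) For integer $q\ge2$, the row-resolved IPR obeys $Q_q(r)/Q_1(r)^q=N_r^{-\nu_q+o(1)}$ in probability, with

$$
1>\nu_2>\frac{\nu_3}2>\frac{\nu_4}3>\cdots>0. \tag{13}
$$

In particular, $L^{-1}\ln R(r)\to\kappa=(1-\nu_2)s_0>0$.

(b) $\liminf L^{-1}\ln\mathbb ER(r)>\kappa$. Consequently $R(r)/\mathbb ER(r)\to0$ in probability.

*Proof.* Theorem 2 gives $\nu_q=(qs_1-s_q)/s_0$. The same formula gives $\nu_0=-1$ and $\nu_1=0$. For $q\ge1$, put $\bar\lambda=(\lambda_{q-1}+\lambda_{q+1})/2$. By Eq. (9),

$$
s_{q-1}+s_{q+1}>2[\phi_q(\bar\lambda)-\bar\lambda\rho]\ge2s_q .
$$

Thus $\nu_q$ is strictly concave on the nonnegative integers. This yields all of Eq. (13) except positivity. By Eq. (10),

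$$
s_2\le\phi_2(2\lambda_1)-2\lambda_1\rho<2s_1,
$$

so $\nu_2>0$. Since $\nu_q$ is nondecreasing, (a) follows. Part (b) is proved in Appendix C. ∎

Two features of the picture in Ref. [4] therefore change in the thermodynamic limit.

First, lateral homogeneity holds as $t\to0$ at fixed $L$, but it occupies no time window as $L\to\infty$. By Theorems 2(c) and 3(a), the middle row is multifractal at every sufficiently small $t>0$.

Second, the distribution of $R/\mathbb ER$ was fitted there to a Lévy law whose shape varies little with $L$. For the average over all initial sites, Theorem 3(b) shows that no such law survives as $L\to\infty$ at fixed $t$. The mean is dominated by rare samples.

## VII. LONG-TIME BEHAVIOUR

The preceding inequalities are strict, but their proofs give no rate in $t$. Energy conservation supplies one.

For Hermitian operators that depend on the couplings, define $(O,O')=2^{-L}\mathbb E\operatorname{Tr}OO'$, with norm $\|\cdot\|_2$. Put $\mathcal H_{\le y}=\sum_{\ell\le y}e_\ell$ and

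$$
a=J^2+\frac{\delta J^2+W^2}3,\qquad \gamma=\frac{a-\Gamma^2}{a+\Gamma^2},\qquad \xi(t)=1+\frac1a\sup_{L,y}\|\mathcal H_{\le y}(t)-\mathcal H_{\le y}\|_2^2 .
$$

The length $\xi(t)$ measures the energy transferred across a cut. We assume $\gamma>0$ in this section. For the parameters of Ref. [4], $J=\Gamma=1$ and $\delta J=0.2$, this holds at every $W$.

Finally, let $\bar u=\mathbb E\sum_rQ_1(r)\,|1-2r/L|$. It is small when the probability has reached the middle of the graph.

**Theorem 4.** Let $n=\lceil64\xi(t)/\gamma^2\rceil$ and $M=\lfloor L/(n+1)\rfloor$. There is an absolute constant $c_0>0$ such that, for all $L$, $t$ and $q\ge1$,

$$
L\ln2-\mathbb ES_q\ge c_0\gamma^2M, \tag{14}
$$

$$
\mathbb E\sum_rQ_1(r)\ln R(r)\ge c_0(\gamma-2\bar u)_+^2M-2\ln(L+1). \tag{15}
$$

Furthermore, $\xi(t)\le C(1+t)$. For sufficiently large $W$, $\xi(t)\le C(1+t)^\alpha$, where $\alpha=\alpha(W)\to0$ as $W\to\infty$.

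*Proof.* The bounds on $\xi$ are proved in Appendix D.

*Memory of block energies.* Choose $M$ disjoint blocks of $n+1$ sites. For a block $B$, let $H_B$ be the sum of $e_\ell$ over its first $n$ sites, and let $E_B$ be the diagonal part of $H_B$. Orthogonality of Pauli products gives

$$
\|H_B\|_2^2=n(a+\Gamma^2),\qquad (E_B,H_B)=\|E_B\|_2^2=na .
$$

The angle $\theta$ between $E_B$ and $H_B$ thus satisfies $\cos2\theta=\gamma$. The angle between $E_B(t)$ and $H_B(t)$ is also $\theta$.

By the choice of $n$,

$$
\|H_B(t)-H_B\|_2\le2\sqrt{a\xi}\le\tfrac\gamma4\|H_B\|_2,
$$

so the angle between $H_B$ and $H_B(t)$ is at most $\gamma/2$. The triangle inequality for angles gives

$$
(E_B,E_B(t))\ge na\cos(2\theta+\gamma/2)\ge na\gamma/2 .
$$

Let $\mathsf P$ be the joint law of a sample and a final site $K$ drawn from $P_{IK}$. Define $y_B=E_B(I)E_B(K)/(na)$, where $E_B(I)=\langle I|E_B|I\rangle$. We have shown that $\mathbb E_{\mathsf P}\,y_B\ge\gamma/2$.

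*Comparison with independent flips.* Let $\mathsf Q_u$ be the law in which $K$ is instead obtained by flipping each spin of $I$ independently with probability $(1-u)/2$. Under $\mathsf Q_u$ the $y_B$ are independent, with mean

$$
\big[uW^2/3+u^2(J^2+\delta J^2/3)\big]/a\le|u|.
$$

Given the couplings, each of $E_B(I)$ and $E_B(K)$ is the sum of two Rademacher sums, each with squared coefficients totalling at most $4na$. Hence $y_B$ is a product of two sub-Gaussian variables with absolute constants, and is sub-exponential. For an absolute $C_0\ge1$ it follows that

$$
\ln\mathbb E_{\mathsf Q_u}e^{\beta\sum_By_B}\le M(\beta|u|+C_0\beta^2),\qquad0\le\beta\le1/C_0. \tag{16}
$$

*The full graph.* Relative entropy satisfies $D(\mathsf P\|\mathsf Q)\ge\mathbb E_{\mathsf P}f-\ln\mathbb E_{\mathsf Q}e^f$ for any bounded $f$. Take $\mathsf Q=\mathsf Q_0$, $f=\beta\sum_By_B$ and $\beta=\gamma/4C_0$. Since $D(\mathsf P\|\mathsf Q_0)=L\ln2-\mathbb ES_1$ and $S_q\le S_1$, Eq. (14) follows with $c_0=1/16C_0$.

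*The rows.* Let $\widetilde{\mathsf P}$ be obtained from $\mathsf P$ by spreading each $Q_1(r)$ uniformly over its row. By Jensen's inequality, the left side of Eq. (15) is at least $D(\mathsf P\|\widetilde{\mathsf P})$.

Put $u_r=1-2r/L$. Under $\mathsf Q_{u_r}$, row $r$ is the most likely row, so it has probability at least $1/(L+1)$. Hence $\widetilde{\mathsf P}\le(L+1)\mathsf Q_{u_r}$ on that row. For

$$
f=\beta\sum_By_B-M\big(\beta|u_{r_{IK}}|+C_0\beta^2\big),
$$

summing Eq. (16) over rows gives $\mathbb E_{\widetilde{\mathsf P}}e^f\le(L+1)^2$. The choice $\beta=(\gamma-2\bar u)_+/4C_0$ now gives Eq. (15). ∎

Letting $L\to\infty$ in Eq. (14), we find for all $q>1$ that

$$
1-D_q(t)\ge\frac c{1+t}\ \ \text{at any }W,\qquad 1-D_q(t)\ge\frac c{(1+t)^{\alpha}}\ \ \text{at large }W. \tag{17}
$$

On a finite chain, $\mathbb ES_q$ cannot come within a fixed tolerance of $L\ln2$ before a time of order $L$, or of order $L^{1/\alpha}$ at strong disorder. The first bound is a rigorous counterpart, for this model, of the numerical observation in Ref. [6].

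Equation (15) similarly constrains the ergodic scenario of Ref. [4]. The state cannot be both near the middle of the graph and laterally homogeneous before $t\sim L/\ln L$.

If energy diffuses, so that $\xi\sim t^{1/2}$, then Eq. (14) gives a deficit at least of order $Lt^{-1/2}$. This is the scaling predicted for a conserved charge in Ref. [7]. Diffusion itself is not proved here.

## VIII. SUMMARY AND DISCUSSION

The results can be arranged by time window.

- **Short times.** The multifractality proposed in Ref. [4] is confirmed for the interacting chain. In the thermodynamic limit it is accompanied by multifractality within rows.
- **Any fixed time.** The exponents $\tau_q(t)$ exist and are nontrivial at every nonzero disorder strength. The IPR is asymptotically log-normal. Mean and typical values differ exponentially, both on the full graph and on accessible rows.
- **Times growing with $L$.** When $\gamma>0$, delocalisation takes a time at least of order $L$. The power of $L$ in this bound diverges with the disorder strength.

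Several questions remain open. The results do not decide whether $D_q(t)\to1$ as $t\to\infty$, and so do not settle the existence of an MBL phase. The exponents in Eq. (17) are not claimed to be optimal. Strict concavity in $q$ has been shown only along the integers, where $Z_q$ is analytic in the couplings. Finally, we do not know whether any of the isolated exceptional times allowed by Theorem 2(c) actually occur.

## APPENDIX A: WEIGHT OF A SINGLE ROW

The idea is to reach the prescribed row using a reserve of free spins, and then restore their bonds by analytic continuation.

Isolate each of the last $b=\lfloor L^{3/4}\rfloor$ spins. Cut the rest of the chain into blocks of length $n=\lceil L^{1/4}\rceil$, the last possibly shorter. This cuts at most $3L^{3/4}$ bonds.

Let $\omega^\circ$ denote the fields, initial spins and uncut bonds of the first $L-b$ sites. Let $Z^\circ_q$ be the generating function of those sites in the cut chain, and set

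$$
F_q^\circ(\lambda)=\ln Z_q^\circ(\lambda)-\lambda(r-b/2).
$$

This convex function depends only on $\omega^\circ$. By Lemma 1(b),

$$
|F_q(\lambda)-F_q^\circ(\lambda)|\le CL^{3/4},\qquad|\lambda|\le\Lambda. \tag{A1}
$$

**Lemma 3.** Let $q\ge1$ be an integer. Condition on any $\omega^\circ$ for which $F_q^\circ$ attains its minimum over $\mathbb R$ in $[-\Lambda,\Lambda]$. Then

$$
\ln Q_q(r)\ge\min F_q^\circ-L^{4/5}
$$

with conditional probability $1-o(1)$, uniformly in $\omega^\circ$.

*Proof.* Let $\lambda$ be the minimiser. Let $f(z)$ be $Q_q(r)$ with all the selected bonds multiplied by $z$. It is entire in $z$, and $z=0$ is the cut chain.

In the cut chain, weight the configurations of the first $L-b$ spins by $P^qe^{\lambda r'}/Z_q^\circ(\lambda)$, where $r'$ is their Hamming distance. Stationarity of $F_q^\circ$ says that $r'$ has mean $r-b/2$. The blocks are independent under this weight, so $r'$ has variance at most $Ln/4\ll b^2$. For large $L$, the range $r-b\le r'\le r$ thus has weight at least $1/2$.

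The free spins can supply the remaining $r-r'$ flips. Each of their configurations has probability at least $\Pi=\prod_\ell p(h_\ell)[1-p(h_\ell)]$, the product running over the free spins. Both $p$ and $1-p$ are nonzero entire functions, so their logarithms are integrable on $[-W,W]$. Markov's inequality gives $\ln\Pi\ge-b\ln L$ with probability $1-o(1)$. On that event,

$$
\ln f(0)\ge F_q^\circ(\lambda)-\tfrac12\Lambda b-\ln2+q\ln\Pi\ge F_q^\circ(\lambda)-CL^{3/4}\ln L. \tag{A2}
$$

Next apply Hölder's inequality, and Eq. (6) about the cut chain. For $|z|\le2e$,

$$
|f(z)|\le e^{-\lambda r}\|\Psi(z)\|_*^q\|\Psi(\bar z)\|_*^q\le e^{F_q^\circ(\lambda)+CL^{3/4}}. \tag{A3}
$$

We now use Cartan's estimate [14]. If $f$ is holomorphic for $|z|\le2e$, $f(0)\ne0$ and $0<\eta<1$, then

$$
\ln\Big|\frac{f(z)}{f(0)}\Big|\ge-\Big(2+\ln\frac{3e}{2\eta}\Big)\ln\max_{|w|=2e}\Big|\frac{f(w)}{f(0)}\Big|
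$$

for $|z|\le1$, outside discs whose radii sum to at most $4\eta$. With $\eta=L^{-2}$, Eqs. (A2) and (A3) give

$$
\ln f(z)\ge F_q^\circ(\lambda)-CL^{3/4}\ln^2L \tag{A4}
$$

for all $z\in[0,1]$ outside a set of length $8L^{-2}$.

It remains to reach $z=1$. Draw $z$ uniformly from $[1-1/L,1]$, so that Eq. (A4) fails with probability at most $8/L$. For each such $z$, the law of $zJ_\ell$ is within total variation $C/L$ of the law of $J_\ell$. The joint law of the rescaled bonds is thus within $CL^{-1/4}$ of their original law. The right side of Eq. (A4) does not involve these bonds. Hence Eq. (A4) holds at $z=1$ with probability $1-o(1)$. ∎

To finish Theorem 2(a), take $\Lambda>|\lambda_q|$. By Proposition 1(a) and Eq. (A1), $F_q^\circ(\lambda)/L\to\phi_q(\lambda)-\lambda\rho$ in probability. The convergence is uniform on $[-\Lambda,\Lambda]$, because these functions are uniformly Lipschitz. The limit has its unique minimum in the interior. By convexity, the hypothesis of Lemma 3 holds with probability tending to one, and $\min F_q^\circ/L\to s_q(\rho)$. ∎

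## APPENDIX B: EXCEPTIONAL TIMES

Suppose that $\rho_+(t_j)\le1-\epsilon$ at $k$ distinct times $t_j\in(0,T]$, where $\epsilon>0$. We bound $k$. By convexity, $\phi_1(\lambda;t_j)\le(1-\epsilon)\lambda$ for $\lambda\ge0$.

Let $\bar I$ be the fully flipped configuration, and let $G(z)=\langle\bar I|e^{-i\mathcal Hz}|I\rangle$. Counting shortest paths, as in Ref. [4], shows that $G(z)/z^L$ is entire with modulus $\Gamma^L$ at $z=0$.

Put $E_0=W+J_{\max}+\Gamma$ and $\delta=e^{-|\lambda|/2}$. Then $\|\mathcal H\|\le E_0L$, and $\|\mathcal H\|_*\le E_0L/\delta$ in the norm with $q=1$. Given $\lambda>0$, Proposition 1(a) provides an $L$ and a sample with $\ln Z_1(\lambda;t_j)\le L[\phi_1(\lambda;t_j)+2]$ for all $j$. For $|z-t_j|\le\delta$,

$$
|G(z)|\le\delta^L\,e^{E_0L}\,Z_1(\lambda;t_j)^{1/2}\le\big(e^{E_0+1}\delta^\epsilon\big)^L. \tag{B1}
$$

On the disc $|z|<3T$ with these $k$ small discs removed, the function

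$$
U(z)=\frac1L\ln\Big|\frac{G(z)}{z^L}\Big|-\frac\epsilon2\sum_j\ln|z-t_j|
$$

is subharmonic. It satisfies three bounds:

- At the origin, $U(0)\ge\ln\Gamma-\frac{k\epsilon}2\ln T$.
- On the small circles, $U\le\frac\epsilon2\ln\delta+O(1)$ as $\delta\to0$, uniformly in $L$.
- On $|z|=3T$, $U\le3E_0T-\ln(3T)-\frac{k\epsilon}2\ln(2T)$.

For large $\lambda$ the second bound lies below the first. The maximum principle then requires the third to be at least the first, so

$$
\tfrac12k\epsilon\ln2\le3E_0T-\ln(3\Gamma T).
$$

If instead $\rho_-(t_j)\ge\epsilon$, then $\phi_1(\lambda;t_j)\le\epsilon\lambda$ for $\lambda\le0$. Now take $G(z)=\langle I|e^{-i\mathcal Hz}|I\rangle$, for which $G(0)=1$. The final bound in Eq. (B1) holds again, and the same argument without the factor $z^{-L}$ bounds $k$.

Taking $\epsilon=1-\rho$ in the first case and $\epsilon=\rho$ in the second proves Theorem 2(c). ∎

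## APPENDIX C: MEAN OF $R$

We construct samples in which $\ln R$ exceeds its typical value by order $L/\sqrt k$, at a cost of only order $L/k$ in log-probability.

Take $X_L=\ln Z_2(\lambda_2)-2\ln Z_1(\lambda_1)$. Its single-spin function has $\chi'(0)=-2e^{\lambda_1}\ne0$, so $\Sigma>0$. For large fixed $k$, Proposition 1(b) gives $\Pr(X_k\ge xk+\Sigma\sqrt k)\ge1/8$.

Set $\epsilon=\Sigma/(8\sqrt k)$, and require this event in each of $\lfloor L/k\rfloor$ consecutive blocks. The cuts cost at most $AL/k$, by Eq. (8). For large $k$, and then large $L$,

$$
\Pr\big(X_L\ge xL+4\epsilon L\big)\ge8^{-L/k}. \tag{C1}
$$

We must also control the minimiser of $F_2$ on this rare event. Let $Y(\lambda)=\ln Z_2(\lambda)-\ln Z_2(\lambda_2)$ for $|\lambda-\lambda_2|\le1/m$, with $m$ a positive integer. An isolated block of at most $m$ sites has $|Y|\le1$. By Eq. (8), resampling such a block changes $Y$ by at most a constant independent of $m$. For large $L$, McDiarmid's inequality gives

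$$
\Pr\big(Y<\mathbb EY-\epsilon L\big)\le e^{-cm\epsilon^2L}\le9^{-L/k},
$$

where $m$ is fixed large enough for the last step. This choice is independent of $k$, because $k\epsilon^2=\Sigma^2/64$.

Take a union bound over a grid of spacing $1/L$ in $\lambda$, and use $|Y'|\le L$. With probability at least $\frac128^{-L/k}$, the event in Eq. (C1) occurs and also

$$
F_2(\lambda)-F_2(\lambda_2)\ge L\big[\phi_2(\lambda)-\lambda\rho-s_2-\epsilon\big]-o(L)
$$

for all $|\lambda-\lambda_2|\le1/m$.

The bracket is at least $-\epsilon$ throughout this interval. For large $k$ it is positive at both endpoints, by strict convexity. Equation (A1) then shows that $F_2^\circ$ has its minimum inside the interval, and that

$$
\min F_2^\circ-2F_1^\circ(\lambda_1)\ge L(s_2-2s_1+2\epsilon).
$$

These two conclusions concern $\omega^\circ$ alone. They therefore hold on a set of $\omega^\circ$ of probability at least $\frac128^{-L/k}$.

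On this set, apply Lemma 3 to $Q_2(r)$, and use $Q_1(r)\le e^{F_1^\circ(\lambda_1)+o(L)}$. The result is

$$
\liminf_{L\to\infty}\frac1L\ln\mathbb ER\ge\kappa+\frac\Sigma{4\sqrt k}-\frac{\ln8}k .
$$

This exceeds $\kappa$ for large $k$, proving Theorem 3(b). ∎

## APPENDIX D: ENERGY TRANSFER ACROSS A CUT

Constants in this appendix are independent of $t$.

### 1. Any disorder strength

Write $\Delta=\mathcal H_{\le y}(t)-\mathcal H_{\le y}=\int_0^tj(s)\,ds$, where $j=i[\mathcal H,\mathcal H_{\le y}]$ acts on sites $y$ and $y+1$. Time evolution preserves $\|\cdot\|_2$, so

$$
\|\Delta\|_2^2=-2\sum_{\ell\le y}(\Delta,e_\ell).
$$

Use Eq. (4) with $\mu=1$. The $e_\ell$ are mutually orthogonal, so those within distance $vt+3$ of the cut contribute at most $C\sqrt{1+t}\,\|\Delta\|_2$.

A term at a larger distance $d=y-\ell$ is traceless and lies outside the support of $j^{(d-2)}(s)$. It contributes at most $Ce^{vt-d}$, and these contributions sum to a constant. Thus

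$$
\|\Delta\|_2^2\le C\sqrt{1+t}\,\|\Delta\|_2+C,
$$

which gives $\xi(t)\le C(1+t)$. ∎

### 2. Strong disorder

Here we adapt the rare-region argument of Refs. [15,16]. The input is Theorem 1 of De Roeck, Giacomin, Huveneers and Prośniak [16]. To match their setting, divide $\mathcal H$ by $W$, condition on the $J_\ell$ and the signs of the $h_\ell$, and flip spins so that all fields are positive. With $\zeta=2\Gamma/W$, their theorem reads as follows.

*There are $c_1,c_2>0$ such that, for large $W$, an isolated chain of $N$ sites has the following property with probability at least $\exp(-\zeta^{c_2}N)$. It is diagonalised by a unitary $U$ such that, for any $O$ supported on an interval, both $UOU^\dagger$ and $U^\dagger OU$ are sums $\sum_{k\ge0}O_k$. Each $O_k$ is supported within distance $k$ of that interval, and $\|O_k\|\le\zeta^{c_1k}\|O\|$.*

Call such a chain good, and take $W$ large enough that $\zeta^{c_1}\le e^{-2}$. Lay consecutive windows of $2m$ sites to the right of $y$. Let $y'$ be the $m$th site of the first good window $G$, or $y'=L$ if there is none. The windows are independent, so

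$$
\|\mathcal H_{\le y'}-\mathcal H_{\le y}\|_2^2\le C\,\mathbb E(y'-y)\le Cm\,e^{2\zeta^{c_2}m}. \tag{D1}
$$

If $y'=L$, then $\mathcal H_{\le y'}$ is conserved. Otherwise, replace each local term $e$ of the isolated Hamiltonian $\mathcal H_G$ by

$$
\tilde e=U\operatorname{diag}(U^\dagger eU)\,U^\dagger .
$$

The operators $\tilde e$ commute with each other and sum to $\mathcal H_G$. Each is a sum of pieces supported within distance $k$ of $e$, with norms at most $C(k+1)e^{-2k}$.

Let $\tilde H^-$ and $\tilde H^+$ be their sums over the left and right halves of $G$. Let $B^-$ and $B^+$ be the bond terms joining $G$ to the rest of the chain. Define $\mathcal Q$ as $\tilde H^-+B^-$ plus all terms to the left of $G$. Then $\|\mathcal Q-\mathcal H_{\le y'}\|\le Cm$, and

$$
\|[\mathcal Q,\mathcal H]\|=\big\|[B^-,\tilde H^+]+[\tilde H^-,B^+]\big\|\le Ce^{-m}.
$$

Hence $\|\mathcal H_{\le y'}(t)-\mathcal H_{\le y'}\|\le Cm+Cte^{-m}$. Choose $m=\lceil\ln(2+t)\rceil$ and combine this with Eq. (D1). The result is $\xi(t)\le C(1+t)^\alpha$, with $\alpha=3(2\Gamma/W)^{c_2}$. ∎
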